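\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1.} }
\newcommand{\F}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\hb}{\mathrm b}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Cyclic homology of complete intersections]{On the cyclic homology of complete intersections: the exact range of degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{0. Introduction}

Let $k$ be a commutative ring. By a complete intersection in $n$ variables we mean a quotient $A$ of $k[x_1,\dots,x_n]$ by a regular sequence. Corti\~nas \cite{C} constructed a spectral sequence
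\[
E^2_{m-q,q}=H_m(\cD^q)\Rightarrow \widehat{HC}_m(A)\tag{1}
\]
converging to Shukla cyclic homology, which is the usual cyclic homology when $A$ is flat. His main result \cite[3.0, 3.1]{C} identifies $\cD^q$ with a truncated crystalline complex, shows that the Hochschild analogue of (1) always degenerates, and shows that (1) degenerates if $n\le2$. When $k\supset\mathbb Q$ it degenerates for every $n$ \cite{BuV}, \cite{FT}. We show that this is false over arbitrary ground rings, and we find the exact bound.

\begin{stmt}{Theorem 0.0}
Let $k_0$ be a commutative ring and let $n\ge0$. The spectral sequence (1) degenerates for all complete intersections in $n$ variables over all $k_0$-algebras $k$ if and only if every prime $p\le (n+1)/2$ is invertible in $k_0$.
\end{stmt}

Thus over $\mathbb Z_{(p)}$-algebras the bound $2$ improves to $2p-2$ and no further, and over arbitrary rings three variables suffice for a counterexample. Sufficiency is a standard argument with Adams operations (Theorem 2.0). The main work is the construction of a nonzero differential in $2p-1$ variables (Theorem 4.0). The failure also occurs for flat algebras: for each $p$ we give a hypersurface in $4p+2$ variables, free over a finite local $\F$-algebra, for which (1) does not degenerate (Theorem 4.1). It does require singularities. For smooth algebras we prove degeneration and splitting in all dimensions and over all rings (Theorem 2.1), a point left open in \cite[\S2]{LQ}.

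The Hochschild homology of complete intersections was computed in \cite{GG}. Cyclic homology of hypersurfaces in one or two variables is treated in \cite{LL}, \cite{L} and \cite{Le}. Versions of (1) for schemes are constructed in \cite{A}. Antieau, Bhatt and Mathew \cite{ABM} found smooth projective varieties for which the Hochschild and periodic versions do not degenerate. Mundinger \cite{Mu} computed the first Hochschild differential of a liftable smooth variety, and Matsumoto \cite{Ma} proved periodic degeneration for smooth proper schemes of small dimension in mixed characteristic. To our knowledge no nonzero differential was known for an affine complete intersection.

Section 1 fixes notation and gives a criterion for non-degeneration. Section 2 contains the positive results. Section 3 constructs the coefficient modules and linear forms which will detect a differential. The examples and the proof of Theorem 0.0 are in Section 4, and what remains open is stated in 4.2.

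\section*{1. Definitions and notations}

\head{1.0 The spectral sequence}
Let $K=k[x_1,\dots,x_n]\otimes\Lambda(\xi_a)$, with $\partial\xi_a=f_a$, be the Koszul complex of the equations of $A$. Let $C(K)$ be its normalized Hochschild complex. It is spanned by the chains $g_0[g_1|\dots|g_q]$, carries anticommuting differentials $\hb,\partial,B$, and is an algebra under the shuffle product. Let $u$ have degree $-2$. Then $\widehat{HC}_*(A)$ is the homology of
\[
CC(K)=\bigoplus_{i\ge0}C(K)u^{-i},\qquad \hb+\partial+uB,
\]
where positive powers of $u$ are set to zero. The \emph{weight} of $g_0[g_1|\dots|g_q]u^{-i}$ is $q+i$. The filtration by degree minus weight gives (1). Its differential $d^r$ lowers the degree by one and raises the weight by $r-1$. It \emph{degenerates} if $d^r=0$ for $r\ge2$.

\head{1.1 Forms}
Write $\tau_a=d\xi_a$. Let $\Gamma=\bigoplus\Gamma^q$ be the exterior algebra on the $dx_i$ tensored with the divided power algebra on the $\tau_a$, graded by word length. Put $M^q=K\otimes\Gamma^q$ and $M=\bigoplus M^q$, with differentials
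\[
\delta=\sum_a f_a\frac{\partial}{\partial\xi_a}-\sum_a df_a\frac{\partial}{\partial\tau_a},\qquad
d=\sum_i dx_i\frac{\partial}{\partial x_i}+\sum_a\tau_a\frac{\partial}{\partial\xi_a}.\tag{2}
\]
Here $\partial\gamma_j(\tau)/\partial\tau=\gamma_{j-1}(\tau)$. We embed $M$ in $C(K)$ as a subalgebra by $dx_i\mapsto[x_i]$ and $\gamma_j(\tau_a)\mapsto[\xi_a|\dots|\xi_a]$. By \cite[2.1 and its proof]{C}, this identifies $M$ with the homology of $(C(K),\hb)$, the maps induced by $\partial$ and $B$ are $\delta$ and $d$, and
\[
B(c\,\omega)=B(c)\,\omega\qquad(c\in C(K),\ \omega\in\Gamma).\tag{3}
\]
The complex in (1) is $\cD^q=\bigoplus_{i\ge0}M^{q-i}u^{-i}$, with differential $\delta+ud$.

\begin{stmt}{Lemma 1.2}
Let $z,z'$ be homogeneous cycles of $(C(K),\hb+\partial)$, with $z$ homologous to $Bz'$. Suppose that $z$ is the sum of an element $\omega\in M^q$ and of terms of higher weight. If $\omega$ is not a boundary in $\cD^q$, then (1) does not degenerate.
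\end{stmt}
\begin{proof}
In $CC(K)$ the chain $Bz'$ is the boundary of $z'u^{-1}$, so $z$ is a boundary. Hence $\omega$ gives a nonzero permanent cycle in $E^2$ which vanishes in $E^\infty$.
\end{proof}

\begin{stmt}{Lemma 1.3}
Suppose that $k=k'[t_0]$, that $f_0\in t_0+k'[x]$, and that the other equations lie in $k'[x]$. Let $M_\circ\subset M$ be the $k'$-span of the monomials involving neither $t_0$ nor $\xi_0$, and let $\cD^q_\circ\subset\cD^q$ be the corresponding subcomplex. Then $\cD^q_\circ\to\cD^q$ is a quasi-isomorphism.
\end{stmt}
\begin{proof}
Multiplication by $f_0-t_0+u\tau_0$ is an endomorphism $\phi$ of $\cD^q_\circ$, and $\cD^q$ is the cone of $t_0+\phi$ on $\cD_\circ^q[t_0]$. This map is injective, and $\cD^q_\circ$ is a complement to its image.
\end{proof}

\section*{2. Degeneration}

\begin{stmt}{Theorem 2.0}
Let $A$ be a complete intersection in $n$ variables over $k$. If all primes $p\le(n+1)/2$ are invertible in $k$, then (1) degenerates. If all primes $p\le (n+2)/2$ are invertible, then moreover $\widehat{HC}_m(A)\cong\bigoplus_qH_m(\cD^q)$.
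\end{stmt}
\begin{proof}
Filter $M^q$ by the number $j$ of factors $dx_i$. The $j$-th layer is a sum of copies of $K$ shifted by $2q-j$. Therefore
\[
H_m(\cD^q)=0\quad\text{unless}\quad 0\le 2q-m\le n.\tag{4}
\]
For $l\ge2$ let $\psi^l$ be the $l$-th convolution power of the identity of the shuffle Hopf algebra $C(K)$. These maps commute with each other, with $\hb$ and with $\partial$, and $\psi^lB=lB\psi^l$; see \cite[4.5, 4.6.6]{Lo}. (The identities there hold between integral combinations of maps of finite sets, so they apply to chain algebras.) On $M^q$ the map $\psi^l$ is multiplication by $l^q$. Hence $cu^{-i}\mapsto l^i\psi^l(c)u^{-i}$ is a filtered endomorphism of $CC(K)$, acting on $H_*(\cD^q)$ as $l^q$.

It follows that $d^{j+1}$, starting in weight $q$, is killed by $l^q(l^j-1)$ for all $l$. A prime $p$ dividing all these numbers has $p-1\mid j$, as one sees by taking a primitive root for $l$. Since $d^{j+1}$ raises $2q-m$ by $2j+1$, by (4) we need only consider $1\le j\le(n-1)/2$. Then $p\le(n+1)/2$, which proves the first assertion.

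Two weights occurring in $\widehat{HC}_m(A)$ differ by at most $n/2$. Under the second hypothesis the corresponding ideals $(T_l-l^q:l\ge2)$ of $k[T_2,T_3,\dots]$ are therefore pairwise comaximal, and the filtration splits.
\end{proof}

\begin{stmt}{Theorem 2.1}
Let $A$ be a smooth algebra over any commutative ring $k$. The spectral sequence of $CC(A)$, filtered as in 1.0, degenerates, and
\[
HC_m(A)\cong\Omega^m_A/d\Omega_A^{m-1}\oplus H^{m-2}_{dR}(A)\oplus H_{dR}^{m-4}(A)\oplus\cdots.
\]
\end{stmt}
\begin{proof}
Recall that $HH_q(A)=\Omega^q_A$. It is enough to find a $k[u]$-linear chain map of degree zero
\[
\Phi:(C(A)[u],\hb+uB)\to(\Omega_A[u],ud)
\]
which modulo $u$ induces $\pm1$ on each $\Omega^q_A$. Such a map does not lower weights, so it gives an isomorphism of spectral sequences from $E^1$ on.

Assume first that $\Omega^1_A$ has a basis $dy_1,\dots,dy_n$. The dual derivations $D_i$ commute. Let $L_i$ be their actions on $C(A)$. Rinehart's homotopy formula (\cite{R}, \cite[4.1.8]{Lo}) provides odd operators $I_i$ on $C(A)[u]$ with $[\hb+uB,I_i]=uL_i$, given modulo $u$ by $a_0[a_1|\dots|a_q]\mapsto\pm a_0D_i(a_q)[a_1|\dots|a_{q-1}]$. They are built from $D_i$ and the cyclic structure, so they commute with all the $L_j$. On $\Lambda(dy_1,\dots,dy_n)\otimes C(A)[u]$ put $G=\prod_i(1+dy_iI_i)$, the factors being in increasing order. Since $dy_i^2=0$,
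\[
(\hb+uB+u\,dy_iL_i)(1+dy_iI_i)=(1+dy_iI_i)(\hb+uB).
\]
Hence $(\hb+uB+u\sum dy_iL_i)G=G(\hb+uB)$. The projection $\pi:C(A)\to C_0(A)=A$ satisfies $\pi\hb=\pi B=0$, so $\Phi=\pi G$ is a chain map. Modulo $u$ it sends $a[y_{i_1}]\cdots[y_{i_q}]$ to $a\,dy_{i_1}\cdots dy_{i_q}$, up to a sign depending only on $q$.

In general write $A=k[x_1,\dots,x_n]/\mathfrak a$, and choose a retraction $s:\bigoplus A\,dx_i\to\mathfrak a/\mathfrak a^2$ of the conormal sequence. The algebra $A'=\operatorname{Sym}_A(\mathfrak a/\mathfrak a^2)$ is smooth of relative dimension $n$. The differentials of the elements $y_i=x_i+s(dx_i)$ form a basis of $\Omega^1_{A'}\otimes_{A'}A$. By Nakayama's lemma they form a basis over $A''=A'[1/g]$, for some $g$ with image $1$ in $A$. Thus $A$ is a retract of $A''$, and the composite $C(A)[u]\to C(A'')[u]\to\Omega_{A''}[u]\to\Omega_A[u]$ has the required property.
\end{proof}

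\section*{3. The obstruction}

\head{3.0 Matchings}
Fix a prime $p$ and a totally ordered set $I=\cA\sqcup\cB\sqcup\{1,2\}$, with $\cA<\cB<\{1,2\}$, $|\cA|=2p$ and $|\cB|=2p-1$. Put $J=\cA\cup\cB$, $\cA'=\cA\cup\{1,2\}$, and
\[
S=\F[w_{ab},t_i:a\in\cA,\ b\in\cB,\ i\in I].
\]
Set $w_{ba}=w_{ab}$, and $w_{ij}=0$ for all other pairs. In $\F[w]\otimes\Lambda(e_j:j\in J)$ put
\[
z_{ab}=w_{ab}e_ae_b,\qquad \rho_j=\sum_iw_{ij}e_i .
\]
Note that $\sum_j\rho_je_j=0$. A \emph{matching} $m$ is a set of disjoint pairs $(a,b)\in\cA\times\cB$. We write $w_m$ and $z_m$ for the corresponding products. Let $Q$ be the quotient of $\F[w]$ by all monomials other than the $w_m$, and let $G=Q\otimes\Lambda(e_j:j\in J)$.

Choose $U\subset\cA$ and $T\subset\cB$ with $|U|=2p-1$ and $|T|=p-1$. For $j\in U$ let $\chi^j:G\to\F$ take the value $1$ on $e_jz_m$ whenever $m$ matches $T$ with a subset of $U-j$, and the value $0$ on monomials not proportional to these. For $j\in J-U$ put $\chi^j=0$.

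The proof below takes place in the deleted product of a bipartite graph. It was suggested by obstructions of van Kampen--Flores type \cite{Sa}, but uses no result about them.

\begin{stmt}{Lemma 3.1}
For each $i\in J$ there is a linear form $\theta^i$ on $G$, supported in exterior degree $2p-1$, such that
\[
\chi^j(e_ig)=\theta^i(\rho_jg)\qquad(j\in J,\ g\in G).\tag{5}
\]
Moreover, for all $g\in G$, the matrix $\chi^j(\rho_lg)$ is alternating and $\sum_j\chi^j(e_jg)=0$.
\end{stmt}
\begin{proof}
The last assertion follows from (5). Indeed we may assume that $g$ has degree $2p-2>0$, and then that $g=e_ig'$. The two expressions become $-\theta^i(\rho_j\rho_lg')$ and $-\theta^i(\sum_j\rho_je_jg')$.

Write matchings as products of commuting symbols $\an{ab}$. Let $Y_0$ be the vector space they span. Let $Y_1$ have as basis the products $\an j m$, with $j\in J$ not covered by $m$. Define $\beta:Y_0\to Y_1$ by $\beta\an{ab}=\an b-\an a$ and the Leibniz rule. An element $\nu\in Y_0$ defines a linear form on $G$, sending $z_m$ to the coefficient of $m$ and the other monomials to zero. Likewise $y\in Y_1$ defines forms $y^j$, sending $e_jz_m$ to the coefficient of $\an jm$. Since $\rho_be_b=\sum_az_{ab}$ and $\rho_ae_a=-\sum_bz_{ab}$, we have $(\beta\nu)^j(g)=\nu(\rho_jg)$.

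For $U'\subset\cA$ and $T'\subset\cB$ let $[U',T']$ be the sum of the matchings $m$ of $T'$ with a subset of $U'$. Let $\an{U',T'}$ be the sum of the $\an jm$ with $m$ of this kind and $j\in U'$ not covered. The forms $\chi^j$ come from $\an{U,T}$. It suffices to write
\[
\an{U,T}=y+\beta\nu,
\]
where $\nu$ is a combination of matchings with $p$ pairs and the index $i$ does not occur in $y$. For then $y^j(e_ig)=0$, and $\theta^i(g)=-\nu(e_ig)$ satisfies (5). Only the cases $i\in T$ and $i\in U$ need proof. We use the formula
\[
\beta[U',T']=-\sum_{b\in T'}\an{U',T'-b}\qquad\text{if }|U'|-|T'|+1=p.\tag{6}
\]
It holds because each remaining term $\an b[U',T'-b]$ occurs $p$ times.

Fix $c\in\cB-T$. Given $b\in T$, there are scalars $r_Z$, indexed by the subsets $Z\subset\cB-\{b,c\}$ with $p-1$ elements, such that
\[
T-b=\sum_Zr_Z\sum_{v\in Z}(Z-v)\tag{7}
\]
as formal combinations of sets. This is a familiar property of inclusion matrices. To check it, let $F_s$ and $F^+_s$ be the sums of those subsets of $\cB-\{b,c\}$, of sizes $p-2$ and $p-1$ respectively, which have exactly $s$ elements outside $T-b$. The map $Z\mapsto\sum_v(Z-v)$ sends $F_{s+1}^+$ to $(p-1-s)F_s+(s+1)F_{s+1}$ for $0\le s\le p-2$. As $F_{p-1}=0$, descending induction shows that $F_0$ is in its image.

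Let $i=b\in T$. By (6) and (7),
\[
\an{U,T}-\an{U,(T-b)\cup c}=-\beta\sum_Zr_Z\bigl([U,Z\cup b]-[U,Z\cup c]\bigr),
\]
which settles this case.

Let $i=a\in U$. Put $U'=U-a$, and let $a'$ be the element of $\cA-U$. For $v\in\{a,a'\}$ we have
\begin{align*}
\an{U'\cup v,T}&=\an{U',T}+\an v[U',T]+\sum_{b\in T}\an{vb}\an{U',T-b},\\
\beta\bigl(\an{vc}[U',T]\bigr)&=(\an c-\an v)[U',T]-\sum_{b\in T}\an{vc}\an{U',T-b}.
\end{align*}
Hence, modulo the image of $\beta$,
\[
\an{U,T}-\an{U'\cup a',T}\equiv\sum_{b\in T}\square_b\an{U',T-b},\qquad
\square_b=\an{ab}-\an{ac}-\an{a'b}+\an{a'c}.
\]
Now $\beta\square_b=0$. So by (6) and (7) the $b$-th summand is $-\beta(\square_b\sum_Zr_Z[U',Z])$.
\end{proof}

\head{3.2 Witnesses}
Let $\cO=\bigotimes_{i\in I}\cO_i$, where each $\cO_i$ is one of $\F[X_i^{\pm1}]$, $\F[X_i]$ and $\F[X_i^{\pm1}]/\F[X_i]$. Put $D_i=\partial/\partial X_i$ and $W_i=\sum_jw_{ij}X_j$. For an $S$-module $N$ set
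\[
P(N)=\Lambda(e_i:i\in I)\otimes\cO\otimes N,\qquad
\delta=\sum_ie_i(t_i+W_i),\qquad d=\sum_ie_iD_i .
\]
We write $P^s(N)$ for the part of exterior degree $s$. The operator $\nabla=\delta+ud$ on $P(N)[u]$ has square zero. Call an operator $V=\sum_{j\in J}g_jD_j$ \emph{admissible} if each $g_j$ is an $\F$-combination of monomials $e_jz_m$ with $|m|=p-1$, if $V\delta+\delta V=0$ on $P(S)$, and if
\[
\sum_j\chi^j(g_j)\ne0.\tag{8}
\]
A \emph{witness} of degree $s$ for $V$ in $P(N)$ consists of an element $\alpha\in P^s(N)$ and a \emph{polynomial} $\lambda=\sum\lambda_iu^i$, whose coefficients are $\F$-linear forms on $P^{s+2p-1}(N)$, such that
\[
\delta\alpha=0,\qquad d\alpha\in\delta P^s(N),\qquad \lambda\nabla=0,\qquad\lambda_0(V\alpha)\ne0.
\]
We also need a grading, which we call \emph{height}. For $a\in\cA'$ and $b\in\cB$, the elements $w_{ab},t_a$ have height $1$, the elements $X_a,e_a$ have height $-1$, and $t_b,X_b,e_b$ have height $0$. The maps $\delta$, $d$ and $V$ preserve it.

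\begin{stmt}{Proposition 3.3}
There is a finite graded $Q[t_i:i\in I]$-module $N_0$, on which the $t_i$ act nilpotently, such that for every $\cO$ each admissible $V$ has a witness of degree $0$ in $P(N_0)$.
\end{stmt}
\begin{proof}
It suffices to treat Laurent polynomials, provided that $\lambda$ is supported on finitely many monomials. Indeed $\delta,d,V$ commute with the $X_i^{\pm p}$ and change each exponent by at most one. So all the data can be translated far into the range of exponents belonging to any given $\cO$. We take $N_0=N'\otimes N''$, so that $P(N_0)=P'\otimes P''$, the factors corresponding to $J$ and to $\{1,2\}$. The first factor will give a witness modulo $u^2$, and the second will remove the error term.

Let $t_i$ act on $Q[X_j:j\in J][\epsilon]/(\epsilon^2)$ as $-(W_i+\epsilon D_i)$, for $i\in J$. These operators are nilpotent, and they commute because $w$ is symmetric. Let $E$ be the $Q[t]$-submodule generated by $\epsilon$ and the monomials in $X$ of degree $\le2$. It is finite, and it is graded if $\epsilon$ has height $0$. Put $N'=\operatorname{Hom}_Q(E,Q)$. Then $P'=\operatorname{Hom}_Q(E,G[X^{\pm1}])$, with
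\[
(\delta F)(g)=\sum_ie_i\bigl(W_iF(g)+F(t_ig)\bigr),\qquad (dF)(g)=d(F(g)).
\]
Define $\alpha_0,\alpha_1\in P'$ by $g=\alpha_0(g)+\epsilon\alpha_1(g)$. Then $\delta\alpha_0=0$ and $d\alpha_0+\delta\alpha_1=0$. For $F\in P'$ put
\begin{align*}
F_j&=F(X_j)-X_jF(1),\\
F_{jl}&=F(X_jX_l)-X_jF(X_l)-X_lF(X_j)+X_jX_lF(1).
\end{align*}
The definitions give
\begin{gather*}
(\delta F)(1)=-\sum_j\rho_jF_j,\qquad (dF)_j=d(F_j)+e_jF(1),\\
(\delta F)_j=-\sum_l\rho_lF_{jl}-e_jF(\epsilon).
\end{gather*}
Writing $\ct$ for the constant term in the $X_j$, set
\[
\eta_0(F)=\sum_j\chi^j(\ct F_j),\qquad \eta_1(F)=\sum_i\theta^i(\ct D_iF(1)).
\]
Since $F_{jl}=F_{lj}$, the last assertion of Lemma 3.1 gives $\eta_0\delta=0$. Together with (5), it also gives
\[
\eta_0(dF)=\sum_{i,j}\chi^j(e_i\ct D_iF_j)=\sum_{i,j}\theta^i(\rho_j\ct D_iF_j)=-\eta_1(\delta F).
\]
Thus $\eta=\eta_0+u\eta_1$ satisfies $\eta\nabla=u^2\eta'$, where $\eta'=\eta_1d$ is supported in degree $2p-2$. It follows that $\eta'\nabla=0$. Also $(V\alpha_0)_j=g_j$, so $\eta_0(V\alpha_0)\neq0$ by (8).

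Let $N''$ have basis $n_0,n_1,n_2$, of heights $1,0,0$, with $t_1n_1=t_2n_2=n_0$ and all other products $t_in_j$ zero. In $P''$ put
\[
a_0=X_1X_2n_0,\qquad a_1=-X_2n_1-X_1n_2,\qquad \mu=(e_2n_1)^*-u(e_1X_2n_0)^*,
\]
where a star denotes the coefficient of a monomial. One checks on monomials that $\delta a_0=0$, $da_0+\delta a_1=0$ and $\mu\nabla=-u^2a_0^*$. Finally put
\[
\alpha=\alpha_0\otimes a_0,\qquad \lambda=\eta\otimes a_0^*+\eta'\otimes\mu .
\]
Then $\delta\alpha=0$ and $d\alpha=-\delta(\alpha_1\otimes a_0+\alpha_0\otimes a_1)$. Moreover $\lambda\nabla=u^2\eta'\otimes a_0^*-u^2\eta'\otimes a_0^*=0$, and $\lambda_0(V\alpha)=\eta_0(V\alpha_0)\ne0$.
\end{proof}

\begin{stmt}{Lemma 3.4}
Let $0\to N'\to\tilde N\to N\to0$ be exact, with $\tilde N$ a free $S$-module. If an admissible $V$ has a witness of degree $s\le2p+1$ in $P(N)$, then it has one of degree $s+1$ in $P(N')$.
\end{stmt}
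\begin{proof}
The operators $Z_i=W_i+uD_i$ on $\cO[w,u]$ commute. The substitutions $t_i\mapsto t_i\pm Z_i$ are therefore inverse automorphisms of $P(S)[u]$, and they conjugate $\nabla$ to the Koszul differential $\sum e_it_i$. They have bounded degree in $u$, because $w_{ii}=0$ and $D_i^p=0$ imply $Z_i^p=W_i^p$. The Koszul complex $\Lambda(e)\otimes\F[t]$ is exact below its top degree $|I|=4p+1$. Hence there is a polynomial $h$ in $u$, with coefficients $\F$-linear endomorphisms of $P(\tilde N)$, such that $\nabla h+h\nabla=1$ in degrees $\le4p$.

Let $(\alpha,\lambda)$ be the witness, with $d\alpha=\delta\gamma$. Lift $\alpha,\gamma$ to $\tilde\alpha,\tilde\gamma\in P(\tilde N)$, and put $\alpha'=\delta\tilde\alpha\in P(N')$. Then $\delta\alpha'=0$ and $d\alpha'=-\delta(d\tilde\alpha-\delta\tilde\gamma)$, where $d\tilde\alpha-\delta\tilde\gamma\in P(N')$. View $\lambda$ as a form on $P(\tilde N)$. As $s+2p-1\le4p$, we have $\lambda=\lambda h\nabla$. So the restriction $\lambda'$ of $\lambda h$ to $P(N')$ satisfies $\lambda'\nabla=0$, and
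\[
\lambda'_0(V\alpha')=-(\lambda h)_0(\delta V\tilde\alpha)=-\lambda_0(V\alpha)\ne0.\qedhere
\]
\end{proof}

\section*{4. Complete intersections}

\begin{stmt}{Theorem 4.0}
For every prime $p$ there are a finitely generated $\F$-algebra $k$ and a complete intersection over $k$, defined by $2p+3$ equations of degree $\le1$ in $2p-1$ variables, for which the differential $d^p$ of (1) is nonzero.
\end{stmt}
\begin{proof}
By the proof of Theorem 2.0 no other $d^r$ with $r\ge2$ can be nonzero, so we need only show that (1) does not degenerate. We begin by computing $B$ up to homotopy for generic equations. Then we recognize an admissible operator in the result. The ground ring is chosen last.

Take variables $x_b$ $(b\in\cB)$ and equations $f_a=t_a+\ell_a$ $(a\in\cA'\cup\{0\})$, where
\[
\ell_a=\sum_bw_{ab}x_b\quad(a\in\cA'),\qquad \ell_0=\sum_bt_bx_b .
\]
In particular $\ell_1=\ell_2=0$. For the moment the ground ring is $S[t_0]$. As the equations have degree $\le1$, $(M,\delta)$ is a subcomplex of $(C(K),\hb+\partial)$.

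\head{The operator $B$}
Let $\bar K=\bigoplus\bar K_r$ be the Koszul complex of the $\ell_a$, and let $\BAR=\bigoplus\BAR_r$ be its reduced bar complex. Both are graded by word length in the generators $x_b,\xi_a$. The inclusion $\Gamma^r\subset\BAR_r$ is a quasi-isomorphism of bounded complexes of free modules, hence a homotopy equivalence. Sending each generator $v$ to $v\otimes1+1\otimes v$ defines a map of chain algebras $\Delta:K\to K\otimes\bar K$, $g\mapsto\sum g'\otimes g''$. The formula
\[
g_0[g_1|\dots|g_q]\mapsto\sum\pm g_0g_1'\cdots g_q'\otimes[g_1''|\dots|g_q'']
\]
is a linear change of variables compatible with faces and degeneracies. So it gives an isomorphism of chain algebras $C(K)\cong K\otimes\BAR$, which is the identity on $M=K\otimes\Gamma$. For a linear map $\varphi:\bar K\to\BAR$ define $\tilde\varphi:M\to K\otimes \BAR$ by $\tilde\varphi(g\omega)=(1\otimes\varphi)(\Delta g)\,\omega$. This construction preserves chain maps and homotopies. By (3), the restriction of $B$ to $M$ is $\sum_{r\ge1}\tilde\iota_r$, where $\iota_r:\bar K_r\to\BAR_r$ is $g\mapsto[g]$. Choose chain maps $\varphi_r:\bar K_r\to\Gamma^r$ of degree one homotopic to $\iota_r$, and put $V_r=\tilde\varphi_r$. Then
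\[
B|_M\simeq V_1+V_2+\cdots,\qquad V_r(M^q)\subset M^{q+r},\qquad V_r\delta+\delta V_r=0.\tag{9}
\]
We take $\varphi_1=\iota_1$, so that $V_1=d$. The component $\bar K_r\to\bar K_{r-1}\otimes\bar K_1$ of the coproduct gives a map to $\BAR_r$ which commutes with $\partial$ and whose composite with $\hb$ is $\pm r\iota_r$. So we may take $V_r=0$ for $1<r<p$.

To find $\varphi_p$, give $\bar K\otimes\Gamma$ the Koszul differential $\kappa$, with $\kappa(dv)=v$, besides its internal differential $\partial$. Order the generators so that the $x_b$ come first, then the $\xi_a$ with $a\in\cA'$ in their given order, and last $\xi_0$. As in \cite[2.0]{C}, a contraction $h$ of $\kappa$ in positive word length is obtained by acting on the factor of a monomial which belongs to its largest generator, by
\[
x^j\mapsto x^{j-1}dx,\qquad x^jdx\mapsto0,\qquad\xi\gamma_j(\tau)\mapsto\gamma_{j+1}(\tau),\qquad\gamma_j(\tau)\mapsto0.
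\]
Then $\sum_ih(-\partial h)^i$ is a contraction of $\kappa+\partial$. Write its restriction to $\bar K_p$ as $h'+h''$, where $h''=h(-\partial h)^{p-1}$ takes values in $\Gamma^p$ and $h'$ in the subcomplex $Z=\bigoplus_{i\ge1}\bar K_i\otimes\Gamma^{p-i}$. Taking components in $Z$ gives
\[
g-\kappa h''g=(\kappa+\partial)h'g+h'\partial g\qquad(g\in\bar K_p).
\]
The map $g\otimes\omega\mapsto[g|\omega]$ is a chain map $Z\to\BAR_p$ of degree one, and it sends $\kappa\omega$ to $\omega$ for $\omega\in\Gamma^p$. Hence we may take $\varphi_p=h''$.

For degree reasons $\varphi_p$ kills the monomials with fewer than $p-1$ factors $\xi_a$. Suppose that $\xi_a$ is the largest generator in $g\xi_a$, and that $\omega$ is a form in the $dx_b$. Then $\partial h(g\xi_a\omega)=\pm g\,d\ell_a\,\omega\pm(\partial g)\tau_a\omega$, and $h$ kills the second term. Therefore, for generators $v<\xi_{a_2}<\dots<\xi_{a_p}$,
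\[
\varphi_p(v\xi_{a_2}\cdots\xi_{a_p})=\pm h(v\,d\ell_{a_2}\cdots d\ell_{a_p}).\tag{10}
\]
If $v=\xi_a$ this is $\pm\tau_a\,d\ell_{a_2}\cdots d\ell_{a_p}$, with a sign depending only on $p$.

\head{The admissible operator}
Take $\cO_b=\F[X_b]$ with $X_b=x_b$ for $b\in\cB$. For $a\in\cA'$ take $\cO_a=\F[X_a^{\pm1}]/\F[X_a]$, and identify $\gamma_j(\tau_a)$ with $(-1)^jX_a^{-1-j}$. Then $X_a=-\partial/\partial\tau_a$, and $D_a$ is multiplication by $\tau_a$. Let $e_b$ act as multiplication by $dx_b$ and $e_a$ as $\partial/\partial\xi_a$. The exterior algebra on the $dx_b$ and the $\xi_a$ $(a\in\cA')$ is free of rank one over $\Lambda(e)$, with generator $\prod\xi_a$. Thus, in the notation of Lemma 1.3,
\[
M_\circ\otimes_SN=\bigoplus_jP(N)\gamma_j(\tau_0).
\]
Define $\pi_q:P(N)\to M^q_\circ\otimes_SN$ by sending a monomial $y$ of weight $q-j$ to $(-1)^jy\gamma_j(\tau_0)$, read as zero if $j<0$. This map is onto, and its kernel is spanned by the monomials of weight $>q$. By (2),
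\[
\delta\pi_q=\pi_q\delta,\qquad d\pi_q=\pi_{q+1}d.\tag{11}
\]
On $M_\circ$ only the monomials (10) with all $\xi$-indices in $\cA$ contribute to $V_p$, since $\xi_0$ is absent and $\ell_1=\ell_2=0$. Hence $V_p\pi_q=\pi_{q+p}V$, where $V=\sum_{j\in J} g_jD_j$ and each $g_j$ is a combination of the $e_jz_m$ with $|m|=p-1$. For $a\in\cA$ we have $g_a=\pm e_a\sum z_m$. Here the sum is over those $m$ whose ends in $\cA$ are all larger than $a$, and the sign does not depend on $a$. The terms counted in (8) thus correspond to a $p$-element subset of $U$ together with a bijection from its $p-1$ largest elements to $T$. So
\[
\sum_j\chi^j(g_j)=\pm\binom{2p-1}{p}(p-1)!\ne0\quad\text{in }\F.\tag{12}
\]
By (9) and (11), with $q$ arbitrarily large, $V$ anticommutes with $\delta$. Hence $V$ is admissible.

\head{The ground ring}
Let $N$ be the $(2p+2)$-th syzygy of $N_0$ in a resolution by finitely generated graded free $S$-modules. Let $k'=S\oplus N$ be the trivial square zero extension, and $k=k'[t_0]$. The $2p+2$ elements $f_a$ $(a\in\cA')$ form a regular sequence on $S[x]$. For any initial segment of it and any $i>0$, the Koszul homology $H_i$ with coefficients in $N[x]$ equals $H_{i+2p+2}$ with coefficients in $N_0[x]$, which is zero. Since $f_0$ is monic in $t_0$, all the equations together form a regular sequence in $k[x]$.

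By 3.3 and 3.4, $V$ has a witness $(\alpha,\lambda)$ in $P(N)$. Passing to components, we may assume that $\alpha$ and $\lambda$ are concentrated in one height. The heights of $N$ are bounded below, so the weights occurring in a given height are bounded. Since $\lambda$ is a polynomial, for large $q$ each $\lambda_i$ factors through $\pi_{q+p-i}$. By (11) and $\lambda\nabla=0$, the form
\[
\sum_i\pi_{q+p-i}(y_i)u^{-i}\mapsto\sum_i\lambda_i(y_i)\tag{13}
\]
kills the boundaries in the summand of $\cD^{q+p}_\circ$ with coefficients in $N$. It does not kill $\omega=V_p\pi_q\alpha$. By Lemma 1.3, $\omega$ is not a boundary in $\cD^{q+p}$.

On the other hand $z'=\pi_q\alpha$ is a cycle and $dz'$ is a $\delta$-boundary. By (9), which is preserved by base change to $k$, $Bz'$ is homologous to $\omega+V_{p+1}z'+\cdots$. Lemma 1.2 applies.
\end{proof}

\begin{proof}[Proof of Theorem 0.0]
Sufficiency is Theorem 2.0. If a prime $p\le(n+1)/2$ is not invertible in $k_0$, then $k_0$ maps to a field of characteristic $p$. Tensor the example of Theorem 4.0 with this field over $\F$, and adjoin $n-2p+1$ free variables. The first operation is faithfully flat and the second has a retraction, so $d^p$ remains nonzero.
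\end{proof}

\begin{stmt}{Theorem 4.1}
For every prime $p$ there are a finite local $\F$-algebra $k'$ and a polynomial $f$ of degree two in $4p+1$ variables $X_i$ such that (1) does not degenerate for the hypersurface $A=k'[X,Z]/(Z^p+f)$, which is free as a $k'$-module.
\end{stmt}
\begin{proof}
Put $k'=(S/\operatorname{Ann}N_0)\oplus N_0$, $R=k'[X_i:i\in I]$ and
\[
f=\sum_it_iX_i+\sum_{a\in\cA,\,b\in\cB}w_{ab}X_aX_b .
\]
We first treat the single equation $f_0=t_0+f$ over $k=k'[t_0]$. Take $\cO=\F[X]$ and $e_i=dX_i$. Then $P(k')=\Omega_{R/k'}$, and the maps $\pi_q$ are defined as before and satisfy (11). Put $y=-\partial/\partial\tau_0$ and $C_\circ=\bigoplus_j C(R)\gamma_j(\tau_0)$, where $C(R)$ is taken over $k'$. Give $C_\circ$ the differential $\hb+y[f]$, and let $B$ act on $C(R)$. By (3), the shuffle product $C_\circ\to C(K)$ is a map of mixed complexes. Define
\begin{gather*}
\sigma:M_\circ\to C_\circ,\qquad \sigma(\omega)=\prod_{a,b}\bigl(1+yw_{ab}[X_b|X_a]\bigr)\,\omega,\\
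\phi:C_\circ\to M_\circ,\qquad \phi(g_0[g_1|\dots|g_q])=\sum_{i_1<\dots<i_q}g_0D_{i_1}g_1\cdots D_{i_q}g_q\,e_{i_1}\cdots e_{i_q},
\end{gather*}
with $\phi$ leaving $\gamma_j(\tau_0)$ unchanged. The map $\sigma$ is a chain map because $w_{ab}^2=0$ and $\hb\sum w_{ab}[X_b|X_a]=\sum_iD_if\,[X_i]-[f]$. The map $\phi$ is a chain map because it kills the image of $\hb$ and is multiplicative for shuffles. It is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem. Since $\cA<\cB$, we have $\phi\sigma=1$. So $B\sigma$ and $\sigma(\phi B\sigma)$ agree on homology.

Let $g\in R$ and let $m$ be a matching. In $\phi B(g\prod_m[X_b|X_a])$, a term containing $D_jg$ comes from the word which lists in increasing order first the indices $>j$ and then the indices $<j$. This word occurs in the shuffle product exactly when $a<j<b$ for all $(a,b)\in m$. It then contributes $D_jg\,e_j\prod_me_be_a$, since every sign involved is that of a permutation of odd symbols. Put
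\[
v_j=e_jD_j,\qquad\zeta_j=[\delta,v_j]=e_j\rho_j,\qquad \vartheta_j=\sum_{i<j}\zeta_i=\sum_{a<j\le b}z_{ab}.
\]
Using (3) and the divided powers of the exterior algebra, we obtain
\[
\phi B\sigma\pi_q=\sum_{r\ge1}(-1)^{r-1}\pi_{q+r}V_r,\qquad\text{where now}\quad V_r=\sum_j\gamma_{r-1}(\vartheta_j)v_j .
\]
In particular $V_1=d$. The relations $\zeta_j^2=\zeta_jv_j=\sum_j\zeta_j=0$ give, for $r\ge2$,
\begin{align*}
\Bigl[\delta,\sum_{i<j}\gamma_{r-2}(\vartheta_i)v_iv_j\Bigr]
&=\sum_{i<j}\gamma_{r-2}(\vartheta_i)(\zeta_iv_j-v_i\zeta_j)\\
&=V_r+\sum_i\gamma_{r-2}(\vartheta_i)\vartheta_iv_i=rV_r .
\end{align*}
This identity already holds over $\mathbb Z[w,t]$, so each $V_r$ anticommutes with $\delta$. It also shows that $V_r$ is null-homotopic for $1<r<p$. The count (12) applies to $V_p$, with the order of $U$ reversed, so $V_p$ is admissible.

Take the finitely supported witness $(\alpha,\lambda)$ for $V_p$ constructed in Proposition 3.3, and let $q$ be large. Then $B\sigma\pi_q\alpha$ is homologous to $\sigma\sum_{r\ge p}(-1)^{r-1}\pi_{q+r}V_r\alpha$. The term of lowest weight of this cycle is $\pm\pi_{q+p}V_p\alpha$, and it is detected by (13). By Lemmas 1.2 and 1.3, the spectral sequence $E$ of the equation $t_0+f$ does not degenerate.

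The base change $t_0\mapsto Z^p$ makes $E$ a direct summand of the spectral sequence of $A$ over $k'[Z]$. The latter receives a map from the spectral sequence of $A$ over $k'$. Since $d(Z^p)=0$, the complex $\cD_\circ^q$ is also a subcomplex of the complex $\cD^q$ of $A$ over $k'$. So by Lemma 1.3 all of $E^2$ lies in the image of this map. If (1) degenerated for $A$ over $k'$, every element of $E^2$ would be a permanent cycle, a contradiction.
\end{proof}

\head{Remark 4.2}
The ground rings in 4.0 and 4.1 are not reduced. We do not know whether (1) can fail to degenerate when $k$ is a field or $\mathbb Z$. Theorem 0.0, like the results of \cite{C}, makes no flatness assumption. For flat complete intersections over $\F$-algebras, 2.0 and 4.1 show only that the least number of variables in a counterexample lies between $2p-1$ and $4p+2$.

\end{document}
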